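# Nonlinear Forgetting and Optimal Filtering of Financial Covariance Matrices for Portfolio Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract**

Random-matrix estimators of a moving covariance matrix first form a weighted average of past returns and then clean its eigenvalues. We replace these two stages by one recursion, which forgets large eigenvalues faster than small ones and costs $O(N^2)$ operations per day. We construct a stationary stochastic volatility model in which this recursion is exactly optimal, among all estimators and for every number of assets $N$. Its large-$N$ spectrum is an explicit transform of the spectrum of exponentially weighted random matrices. We then prove that in this model the two-stage method is strictly worse, both in squared error and in portfolio variance, by a factor that stays above one as $N\to\infty$. This holds for all summable weight profiles with memory of order $N$, even with the best possible cleaning.

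*Keywords:* covariance estimation, exponential weighting, nonlinear shrinkage, Wishart processes, random matrix theory, minimum variance portfolios

## 1. Introduction

A mean–variance investor [1] needs tomorrow's covariance matrix of $N$ returns. Estimating it accurately takes many more than $N$ observations, and over such a period the matrix itself changes. An estimator must therefore suppress noise and discard old information at the same time.

Pafka, Potters and Kondor [2] addressed both needs by applying random-matrix filtering [3] to an exponentially weighted moving average. They derived the noise spectrum of this average (see also Ref. [4]) and found empirically that the combination outperforms either ingredient. Their eigenvalue filter has since been superseded by nonlinear shrinkage [5]. For weighted averages, Oriol [6] obtained the asymptotically optimal shrinkage formulas, and Tan and Zohren [7] gave a cross-validated estimator.

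These methods all keep the eigenvectors of the moving average. Moreover, the optimality theory of Ref. [6] assumes a constant true covariance, in which case there is no reason to discount the past. Bongiorno and Challet [8] have stressed that non-stationarity changes the best choice of eigenvalues. This leaves open whether any choice of weights and eigenvalues is optimal when the covariance moves.

A second line of work models the motion explicitly. Uhlig [9] found a latent process for which exponential weighting is the exact Bayesian filter. As Windle and Carvalho [10] point out, that process does not revert to a mean and can degenerate. Stationary Wishart and inverse Wishart processes are available [11, 12], but are usually filtered approximately [12]. Closest in aim to our model is that of Liesenfeld, Moura and Spies [13], which we know only from its abstract. It regularizes Uhlig's transition and obtains stationary returns, with closed-form forecasts of GARCH type that are shrunk toward a reference matrix.

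In this paper we show that Uhlig's transition, followed by a step of the Wishart autoregression [11], gives a stationary process with an exact nonlinear filter (Section 2). We calculate the spectrum of this filter (Section 3). Our main result, Eq. (14), is that the filter strictly outperforms cleaned moving averages, including the unobservable "oracle" that Refs. [6, 7] aim to reproduce (Section 4). The optimality statements are theorems about the model. For arbitrary returns, a standard mixing device ensures that adding the filter to existing methods costs nothing in the long run. We report no empirical tests.

## 2. A Covariance Matrix Estimator Based on Nonlinear Forgetting

Let $x_t\in\mathbb R^N$ be the vector of returns on day $t$, and let $\mathcal F_t$ be the information contained in the returns before day $t$. Fix an integer $\nu\ge N+4$, a number $\alpha>\nu/(\nu+1)$ and a positive definite matrix $B$. Put $a=1/\alpha$ and $d=\nu-N-1$. The estimator $C_t$ is defined by

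$$
P_t^+=(P_t^{-1}+x_tx_t^T)^{-1}=P_t-\frac{P_tx_tx_t^TP_t}{1+x_t^TP_tx_t},\qquad P_{t+1}=aP_t^++B, \tag{1}
$$

$$
S_t=P_t^{-1},\qquad C_t=S_t/d .
$$

For $B=0$ this reads $S_{t+1}=\alpha(S_t+x_tx_t^T)$, which is exponential weighting. For $B=bI$, each eigenvalue $s$ of $S_t+x_tx_t^T$ is replaced by $s/(a+bs)$. The cleaning is thus applied every day, and it influences all later eigenvectors.

The minimum variance portfolio is $\pi_t=P_t\mathbf 1/(\mathbf 1^TP_t\mathbf 1)$, so no inversion or diagonalization is needed. Algebraically, Eq. (1) is Kalman's Riccati recursion [14], with the returns in the role of regressors.

We now describe the model. Given the path of true covariances $\Sigma_t=\Omega_t^{-1}$, the returns are independent and $x_t\sim\mathcal N(0,\Sigma_t)$. Let $\mathcal U$ be the law of the first $N$ coordinates of a uniform unit vector in $\mathbb R^{\nu+1}$. The precision matrix is the Markov chain

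$$
Y_tY_t^T=\Omega_t^{1/2}(I-\zeta_t\zeta_t^T)\Omega_t^{1/2},\qquad
\Omega_{t+1}=(\sqrt a\,Y_t+B^{1/2}Z_t)(\sqrt a\,Y_t+B^{1/2}Z_t)^T. \tag{2}
$$

Here $\zeta_t\sim\mathcal U$ and the $N\times\nu$ standard Gaussian matrix $Z_t$ are drawn independently each day. The matrix $Y_t$ is any $N\times\nu$ solution of the first equation; the choice does not matter, by the rotational invariance of $Z_t$.

The first step adds a random rank-one factor to $\Sigma_t$. The second produces mean reversion:

$$
\mathbb E[\Omega_{t+1}\mid\Omega_t]=\varphi\,\Omega_t+\nu B,\qquad \varphi=\frac{a\nu}{\nu+1}<1 .
$$

The long-run mean precision $\nu B/(1-\varphi)$ is arbitrary, so it can encode market and sector structure. The dynamics (2) involves neither the returns nor the estimator.

*The filter.* Write $W(\nu,P)$ for the Wishart law of $XX^T$, where $X$ has $\nu$ independent $\mathcal N(0,P)$ columns. Suppose that $\Omega_t\sim W(\nu,P_t)$ given the past. Its density is proportional to $(\det\Omega)^{d/2}e^{-\mathrm{tr}\,S_t\Omega/2}$. Multiplying by the likelihood $(\det\Omega)^{1/2}e^{-x_t^T\Omega x_t/2}$ gives the posterior $W(\nu+1,P_t^+)$.

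Represent this posterior as $\Omega_t=XX^T$ with $\nu+1$ columns. In the polar decomposition $X=\Omega_t^{1/2}V$, the matrix $V$ has uniformly distributed orthonormal rows and is independent of $\Omega_t$. Its last column has law $\mathcal U$. The first step of Eq. (2) therefore amounts to deleting the last column of $X$, and it yields $W(\nu,P_t^+)$. This is Uhlig's observation [9].

We may now take the columns of $Y_t$ to be independent $\mathcal N(0,P_t^+)$ vectors. The second step turns them into independent $\mathcal N(0,aP_t^++B)$ vectors. Hence $\Omega_{t+1}\sim W(\nu,P_{t+1})$, and the induction closes.

Integrating out $\Omega_t$ gives the predictive density of $x_t$, which is proportional to $(\det P_t)^{1/2}(1+x^TP_tx)^{-(\nu+1)/2}$. The likelihood of the parameters is therefore explicit. This is the Student law of $S_t^{1/2}z/\chi$, where $z$ is standard Gaussian and $\chi^2$ is an independent chi-square variable with $\nu+1-N$ degrees of freedom. It follows that

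$$
\xi_t=\frac{P_t^{1/2}x_t}{\sqrt{1+x_t^TP_tx_t}}=\frac{z}{\sqrt{|z|^2+\chi^2}}
$$

has law $\mathcal U$ and is independent of the past. With $\eta_t=P_t^{1/2}\xi_t$, Eq. (1) becomes

$$
P_t^+=P_t-\eta_t\eta_t^T,\qquad P_{t+1}=aP_t^++B. \tag{3}
$$

*Stationarity.* Eq. (3) defines a Feller chain on the closed set $\{P\succeq B\}$. Started at $B$, it satisfies $\mathbb E\,\mathrm{tr}P_t\le\mathrm{tr}B/(1-\varphi)$. The time averages of its laws are therefore tight, and any limit point is stationary (Krylov–Bogolyubov). We fix one such law and draw $P_0$ from it, then draw $\Omega_0\sim W(\nu,P_0)$. By the calculation above, $(P_t,\Omega_t,x_t)$ is stationary, and we extend it to all integers $t$.

The matrix $P_t$ is determined by the past returns. To see this, run Eq. (1) on the same returns from $P'_{-n}=B$. By monotonicity, $P_t'\preceq P_t$. If $P'_t\succeq(1-\delta)P_t$ with $0\le\delta\le1$, then $P_t'^+\succeq(1-\delta)P_t^+$, and so

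$$
P'_{t+1}\succeq P_{t+1}-\delta(P_{t+1}-B)\succeq[1-\delta(1-\epsilon_{t+1})]P_{t+1},\qquad \epsilon_t=\frac{\lambda_{\min}(B)}{\lambda_{\max}(P_t)} .
$$

The $\epsilon_t$ are positive and stationary, so their sum over the past diverges almost surely, by Poincaré recurrence. Hence $P'_t\to P_t$ as $n\to\infty$. The filter calculation applies from every starting time $-n$, so we conclude that

$$
\Omega_t\mid\mathcal F_t\ \sim\ W(\nu,P_t). \tag{4}
$$

*Optimality.* For $\Omega=\Sigma^{-1}\sim W(\nu,P)$, $S=P^{-1}$ and a fixed vector $v$, one has [15]

$$
\mathbb E\Sigma=\frac Sd,\quad 
\mathbb E\,\mathrm{tr}\,\Sigma^2=\frac{d\,\mathrm{tr}S^2+(\mathrm{tr}S)^2}{(d+1)d(d-2)},\quad 
\frac{v^T\Omega v}{v^TPv}\sim\chi^2_\nu,\quad 
\frac{v^TSv}{v^T\Sigma v}\sim\chi^2_{d+2}. \tag{5}
$$

Thus $C_t=\mathbb E[\Sigma_t\mid\mathcal F_t]$. Any portfolio $\hat\pi$ built from past returns has conditional variance $\hat\pi^TC_t\hat\pi$. Under the budget constraint this is minimized by $\pi_t$, with value $1/(d\,\mathbf 1^TP_t\mathbf 1)$. An investor who knows $\Sigma_t$ achieves $1/(\mathbf 1^T\Omega_t\mathbf 1)$, whose conditional mean is $1/((\nu-2)\mathbf 1^TP_t\mathbf 1)$.

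We have found that *for every $N$, $C_t$ has the smallest mean squared error of all estimators, and $\pi_t$ has the smallest variance of all portfolios based on past returns*. That variance is

$$
\mathbb E\,\pi_t^T\Sigma_t\pi_t=\frac{\nu-2}{\nu-N-1}\;\mathbb E\min_{\mathbf 1^T\pi=1}\pi^T\Sigma_t\pi . \tag{6}
$$

## 3. The Spectrum of the Filtered Matrices

The change of variables $x\to(NB)^{1/2}x$ reduces the model to the case $B=I/N$, which we assume from now on. The stationary law constructed above is then invariant under rotations. We take the limit

$$
N\to\infty,\qquad \nu/N\to r>1,\qquad a=1+\kappa/N,\qquad \mu\equiv1/r-\kappa>0, \tag{7}
$$

with $\kappa$ fixed, so that $\varphi=1-\mu/N+o(1/N)$. As in Ref. [2], the memory is of order $N$.

Eq. (3) is a matrix Kesten recursion. The spectra of other recursions of this type are studied in Ref. [16], and those of Riccati recursions with independent regressors in Ref. [17]. We give a direct derivation, because its estimates are needed in Section 4.

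Write $\tau=\mathrm{tr}/N$, $m_k=\tau(P^k)$ and $\|A\|_q=(\mathbb E\,\tau|A|^q)^{1/q}$. These norms obey Hölder's inequality. We call a random matrix *bounded* if $\|A\|_q=O(1)$ for each fixed $q$. Constants $c$ do not depend on $N$, and all estimates are for large $N$.

For a fixed $A\succeq0$, Minkowski's inequality in the eigenbasis of $A$ shows that $\xi^TA\xi$ and $z^TAz/\chi^2$ have $L^q$ norms at most $c\,\tau(A)$. For symmetric $A$ and $A'$, the fourth moments of the sphere give

$$
\mathbb E\,(\xi^TA\xi)(\xi^TA'\xi)=\frac{\mathrm{tr}A\;\mathrm{tr}A'+2\,\mathrm{tr}AA'}{(\nu+1)(\nu+3)} . \tag{8}
$$

Also $\mathbb E\,\xi\xi^T=I/(\nu+1)$. It follows that $\xi^TA\xi-\tau(A)/r\to0$ in every $L^q$ whenever $A$ is bounded and independent of $\xi$.

*The matrices $S$ and $S^+=S+xx^T$ are bounded.* The difference $\mathrm{tr}(S^+)^k-\mathrm{tr}S^k$ is a finite sum of products $\prod_i(z^TS^{k_i}z/\chi^2)$ with $\sum k_i=k$. By Hölder's inequality,

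$$
\mathbb E\,\mathrm{tr}(S^+)^k\le(1+c/N)\,\mathbb E\,\mathrm{tr}S^k .
$$

The next step maps each eigenvalue $s$ to $f(s)=s/(1+(\kappa+s)/N)$. For any $L>0$, treating $s\ge2L+|\kappa|$ and $s<2L+|\kappa|$ separately gives $f(s)^k\le(1-L/N)s^k+c_L/N$. With $L=c+1$, stationarity yields

$$
\mathbb E\,\mathrm{tr}S^k\le(1-1/N)\,\mathbb E\,\mathrm{tr}S^k+c_L .
$$

The expectation is finite because $S\preceq NI$. It is therefore at most $Nc_L$.

*The matrix $P$ is bounded.* Consider the chain (3) started at $B$, and put $y_k=\xi^TP^k\xi$. One step maps $m_1$ to $\Theta m_1+1/N$, where $\Theta=a(1-y_1/\mathrm{tr}P)$. Given $P$, the factor $\Theta$ has mean $\varphi$, and $\Theta-1$ is uniformly $O(1/N)$ in every $L^q$. Its conditional $L^k$ norm is thus at most $1-\mu/(2N)$. By Minkowski's inequality, $\mathbb E\,m_1^k\le c$ at all times.

For $k\ge2$ we have

$$
\mathrm{tr}(P^+)^k-\mathrm{tr}P^k=-ky_k+\sum\pm\,y_{k_1}\cdots y_{k_j}, \tag{9}
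$$

where each product has $j\ge2$ and $\sum k_i=k$. The conditional mean of such a product is at most $c\prod m_{k_i}$. Log-convexity of moments and Young's inequality give

$$
\prod_i m_{k_i}\le(m_1^k)^{\frac{j-1}{k-1}}\,m_k^{\frac{k-j}{k-1}}\le\varepsilon m_k+c_\varepsilon m_1^k .
$$

Adding $I/N$ to $aP^+$ increases the trace of the $k$-th power by at most $c(1+m_{k-1})\le\varepsilon m_k+c_\varepsilon$. The factor $a^k$ and the term $-ky_k$ together contract $\mathbb E\,m_k$ by $1-k\mu/N+o(1/N)$. For small $\varepsilon$ we obtain

$$
\mathbb E\,m_k(t+1)\le(1-\mu/N)\,\mathbb E\,m_k(t)+c/N .
$$

So $\mathbb E\,m_k\le c$ at all times. By Fatou's lemma the bound passes to the stationary law.

*The limiting moments.* Let $\Delta_k$ be the one-day increment of $m_k$ in the stationary state. We use $P_{t+1}=P^++(\kappa P^++I)/N$ and replace each $y_j$ in Eq. (9) by $m_j/r$. This gives, in $L^2$,

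$$
N\Delta_k=-k\mu\,m_k+R_k(m_1,\dots,m_{k-1})+o(1),
$$

where $R_k$ is a polynomial. Define numbers $p_k$ recursively by $k\mu p_k=R_k(p_1,\dots,p_{k-1})$. If $m_j\to p_j$ in every $L^q$ for $j<k$, the stationarity of $(m_k-p_k)^2$ implies

$$
0=N\,\mathbb E\,[2(m_k-p_k)\Delta_k+\Delta_k^2]=-2k\mu\,\mathbb E(m_k-p_k)^2+o(1).
$$

By induction and boundedness, $m_k\to p_k$ in every $L^q$ for all $k\ge1$.

The expressions (9) are generated by the identity

$$
\log\det(I+uP^+)-\log\det(I+uP)=\log\big(1-\xi^TuP(I+uP)^{-1}\xi\big).
$$

In terms of $\psi(u)=\sum_{k\ge1}(-1)^{k-1}p_ku^k$, the recursion for the $p_k$ therefore reads

$$
\log(1-\psi/r)+\kappa\psi+u(1-\psi)=0. \tag{10}
$$

Since $\mu\ne0$, the implicit function theorem shows that the series converges near $u=0$. The $p_k$ are thus the moments of a unique compactly supported law $F$, and the spectrum of $P$ converges to $F$ in probability. By analytic continuation, Eq. (10) holds for all $u>0$, with $\psi=\int up/(1+up)\,dF(p)$.

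Because $S$ is bounded, $F$ has no mass at zero and the negative powers are uniformly integrable. Hence $m_k\to p_k\equiv\int p^k\,dF$ in every $L^q$ for negative $k$ as well.

*The density.* Let $G$ be the law of $s=1/p$, and put $n(u)=1-\psi(u)=\int s/(s+u)\,dG(s)$. Eq. (10) becomes

$$
(u-\kappa)\,n=\frac1Q-\log\Big(1+\frac n{r-1}\Big),\qquad \frac1Q\equiv\log\frac r{r-1}-\kappa>0 .
$$

Letting $u\to\infty$ gives $p_{-1}=1/Q$, so $Qs\,dG(s)$ is a probability measure. Under this measure let $\lambda=(r-1)(s+\kappa)$, and let $g(v)$ be the mean of $1/(\lambda+v)$. At $v=(r-1)(u-\kappa)$ we have $g=Qn/(r-1)$, and hence

$$
vg=1-Q\log(1+g/Q). \tag{11}
$$

For $v>0$ this equation has a unique positive solution. It is the resolvent equation of the exponentially weighted random matrices of Ref. [2]. Their spectrum has a density $\rho_Q$ with mean one, and its edges solve $\lambda_\pm-\log\lambda_\pm=1+1/Q$ [2, 4].

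We find that *the spectrum of $S_t=d\,C_t$ converges in probability to the density*

$$
\frac{dG}{ds}=\frac{r-1}{Q\,s}\;\rho_Q\big((r-1)(s+\kappa)\big),\qquad\text{with edges}\quad s_\pm=\frac{\lambda_\pm}{r-1}-\kappa. \tag{12}
$$

The noise spectrum of Ref. [2] thus reappears, shifted and reweighted by $1/s$, as the spectrum of the optimal forecast.

We record three identities for later use. The first two are the lowest orders of Eq. (10), and the third states that $\rho_Q$ has mean one:

$$
\mu p_1=1,\qquad 2\mu p_2=2p_1+\frac{p_1^2}{r^2},\qquad \frac{p_{-1}}{r-1}=\kappa p_{-1}+p_{-2}. \tag{13}
$$

## 4. Portfolio Optimization: Comparison and Discussion

Section 2 shows that no estimator does better than $C_t$. A well-cleaned moving average might still do equally well for large $N$. We now exclude this, working at $t=0$ in the limit (7).

Consider a moving average $M=\sum_{k\ge1}w_kx_{-k}x_{-k}^T$. The weights are deterministic, may have either sign, and may depend on $N$. We make two assumptions:

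- The step functions $\theta\mapsto w_{\lceil N\theta\rceil}$ converge almost everywhere to a profile $w(\theta)$ that is not almost everywhere zero.
- There is a fixed summable sequence $h_n$ such that $|w_k|\le h_n$ for $nN<k\le(n+1)N$.

This covers exponential weights and flat windows with memory proportional to $N$, summable power laws, and their mixtures.

A *cleaning* of $M$ is any symmetric matrix $\hat C$ that is built from past returns and commutes with $M$. Its eigenvalues may depend on the whole history and on the true parameters. When we form its portfolio $\hat\pi=\hat C^{-1}\mathbf 1/(\mathbf 1^T\hat C^{-1}\mathbf 1)$, we also require $\hat C$ to be positive definite and to transform as $O\hat CO^T$ when all returns are rotated by $O$. Eigenvalue clipping, shrinkage toward the identity and the nonlinear shrinkage of Refs. [6, 7] are all of this kind.

We shall show that *there is a $\gamma>0$, independent of the cleaning, such that for all large $N$*

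$$
\frac{\mathbb E\,\mathrm{tr}(\hat C-\Sigma_0)^2}{\mathbb E\,\mathrm{tr}(C_0-\Sigma_0)^2}\ge1+\gamma,\qquad
\frac{\mathbb E\,\hat\pi^T\Sigma_0\hat\pi}{\mathbb E\,\pi_0^T\Sigma_0\pi_0}\ge1+\gamma. \tag{14}
$$

*The first inequality also holds for the oracle $\sum_i(u_i^T\Sigma_0u_i)u_iu_i^T$, where $u_i$ is an eigenbasis of $M$ chosen from the data.*

The idea is that $M$ has the wrong eigenvectors, which we detect through the commutator $[M,P_0]$. For $t\le0$ put

$$
M_t=\sum_{j<t}w_{-j}x_jx_j^T,\qquad K_t=[M_t,P_t],
$$

so that $M_0=M$. For $t<0$ write $\omega_t=w_{-t}$.

*The matrices $M_t$ are bounded, uniformly in $t$.* From Eq. (1),

$$
x_tx_t^T=S_{t+1}-S_t+\frac1N\big(\kappa S_{t+1}+S_t^+S_{t+1}\big).
$$

Summing this identity shows that $\sum x_tx_t^T$ over any $N$ consecutive days is bounded. In block $n$, the positive and the negative weights each contribute a semidefinite matrix dominated by $h_n$ times such a sum. The claim follows from $\sum h_n<\infty$.

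*The commutator is a damped martingale.* We have $xx^TP^+=S\eta\eta^T$, and therefore $[xx^T,P^+]=[S,\eta\eta^T]$. Since $B$ commutes with everything, Eq. (3) gives the exact relation

$$
K_{t+1}=a\big(K_t-[D_t,\eta_t\eta_t^T]\big),\qquad D_t=M_t-\omega_tS_t-\beta_tI. \tag{15}
$$

The scalar $\beta_t$ is free, and we choose it so that $\mathrm{tr}\,D_tP_t=0$. It is bounded in every $L^q$, because $1/m_1\le m_{-1}$. Since $[D_t,P_t]=K_t$, the commutator in Eq. (15) has conditional mean $K_t/(\nu+1)$. Thus $\mathbb E[K_{t+1}\mid\mathcal F_t]=\varphi K_t$.

The squared Frobenius norm of $[D,\eta\eta^T]$ is $2|\eta|^2|D\eta|^2-2(\eta^TD\eta)^2$. By Eq. (8), its conditional mean is

$$
\frac{2\,\mathrm{tr}P\;\mathrm{tr}PD^2+2\,\mathrm{tr}K^TK}{(\nu+1)(\nu+3)} .
$$

To obtain the variance we subtract $\mathrm{tr}K^TK/(\nu+1)^2$, which does not exceed the second term. Consequently

$$
\|K_{t+1}\|_2^2\ge\varphi^2\|K_t\|_2^2+\frac cN V_t,\qquad V_t=\mathbb E\big[\tau(P_t)\,\tau(P_tD_t^2)\big], \tag{16}
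$$

with $c>0$.

*The commutator does not vanish.* Suppose that $\|K_0\|_2\to0$ along a subsequence. Iterating Eq. (16) gives $N^{-1}\sum_{-TN\le t<0}V_t\to0$ for every fixed $T$.

Put $e_j(t)=\mathbb E\,\tau(M_tP_t^j)$ for $j=0,1,2$. By the Cauchy–Schwarz inequality, $|\tau(DP^j)|^2\le\tau(PD^2)\,m_{2j-1}$, so that $\mathbb E|\tau(D_tP_t^j)|\le cV_t^{1/2}$. Using the convergence of the $m_k$, we get, uniformly in $t$,

$$
e_j(t)=\omega_t\,p_{j-1}+(\mathbb E\beta_t)\,p_j+O(V_t^{1/2})+o(1). \tag{17}
$$

The $e_j$ can also be calculated directly. From $x^TP^+x=|\xi|^2$ and $|P^+x|^2=|\eta|^2(1-|\xi|^2)$ we obtain

$$
\begin{aligned}
\mathrm{tr}\,M_{t+1}&=\mathrm{tr}\,M_t+\omega_t|x|^2,\\
\mathrm{tr}\,M_{t+1}P^+&=\mathrm{tr}\,M_tP-\eta^TM_t\eta+\omega_t|\xi|^2,\\
\mathrm{tr}\,M_{t+1}(P^+)^2&=\mathrm{tr}\,M_tP^2-2\eta^TM_tP\eta+|\eta|^2\,\eta^TM_t\eta+\omega_t|\eta|^2(1-|\xi|^2).
\end{aligned}
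$$

For $j=1,2$, passing from $P^+$ to $P_{t+1}$ adds $j(\kappa e_j+e_{j-1})+o(1)$ to the expected trace. Each form $\xi^TA\xi$ may be replaced by $\tau(A)/r$, and $m_1$ by $p_1$. Also $\mathbb E|x|^2\to p_{-1}/(r-1)$. All errors are uniform in $t$, because the $M_t$ are uniformly bounded.

As functions of $\theta=t/N\in[-T,0]$, the linearly interpolated $e_j$ are therefore uniformly bounded and uniformly Lipschitz. Along a further subsequence they converge uniformly. With $\omega(\theta)=w(-\theta)$, the limits satisfy, almost everywhere,

$$
\begin{aligned}
e_0'&=\omega\,p_{-1}/(r-1),\\
e_1'&=-\mu e_1+e_0+\omega/r,\\
e_2'&=-2\mu e_2+(2+p_1/r^2)\,e_1+\omega\,p_1(r-1)/r^2 .
\end{aligned} \tag{18}
$$

By Eq. (17), the limiting vector $(e_j-\omega p_{j-1})_j$ is almost everywhere parallel to $(p_j)_j$. Thus $e_j=\omega p_{j-1}+\beta p_j$ for some function $\beta(\theta)$.

The law $F$ is not a point mass, so $p_{-1}p_1>1$ and we can solve for $\omega$ and $\beta$ in terms of $e_0$ and $e_1$. After a change on a null set, $\omega$ and $\beta$ are therefore Lipschitz. Substituting into Eq. (18) and using Eq. (13), all three equations take the same form:

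$$
\beta'p_j+(\omega'-\kappa\omega)\,p_{j-1}-\omega\,p_{j-2}=0,\qquad j=0,1,2 .
$$

They say that the polynomial $\beta'p^2+(\omega'-\kappa\omega)p-\omega$ is orthogonal to $1$, $p$ and $p^2$ under the measure $p^{-2}dF(p)$. It is then orthogonal to itself. By Eq. (12), $F$ has a density, so the polynomial vanishes identically.

In particular, $\omega=0$ almost everywhere on $[-T,0]$. Since $T$ is arbitrary, this contradicts our assumption on the profile. Hence

$$
\liminf_{N\to\infty}\|K_0\|_2>0. \tag{19}
$$

*Squared error.* We drop the index $0$. If $A$ commutes with $M$, then $K=-P[M,S-A]P$. Taking the scalar product with $K$ and moving the commutator across gives

$$
\|K\|_2^2\le\|[M,PKP]\|_2\,\|S-A\|_2 .
$$

The first factor on the right is $O(1)$. By Eq. (19), $\|S-A\|_2^2\ge\gamma_1$ for some $\gamma_1>0$ that does not depend on $A$.

Since $C$ is the conditional mean of $\Sigma$, the choice $A=d\,\hat C$ gives

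$$
d^2\|\hat C-\Sigma\|_2^2\ge d^2\|C-\Sigma\|_2^2+\gamma_1 .
$$

By Eq. (5), $d^2\|C-\Sigma\|_2^2$ tends to the finite limit $p_{-1}^2/(r-1)$. This proves the first inequality in Eq. (14).

The oracle improves on the cleaning with eigenvalues $u_i^TCu_i$ by exactly $\sum_i(u_i^T(\Sigma-C)u_i)^2$. By Eq. (5), the conditional mean of this gain is at most $2\,\mathrm{tr}\,C^2/(d-2)$. On the scale used above this is $O(1/N)$, so the inequality holds for the oracle too.

*Portfolio variance.* The law of the returns is rotation invariant, and the cleaning is equivariant. We may therefore replace $\mathbf 1$ by $\sqrt N\,v$, where $v$ is a uniform unit vector independent of the data:

$$
Nd\;\mathbb E\,\hat\pi^T\Sigma\hat\pi=\mathbb E\,\ell^TS\ell,\qquad \ell=\frac{\hat C^{-1}v}{v^T\hat C^{-1}v}.
$$

Condition on the data and work in a common eigenbasis of $\hat C$ and $M$. Changing the sign of $v_i$ changes only the sign of $\ell_i$, so the off-diagonal entries of $S$ average out. Since $\sum\ell_iv_i=1$, the Cauchy–Schwarz inequality gives

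$$
\sum_i\ell_i^2S_{ii}\ge\Big(\sum_iv_i^2/S_{ii}\Big)^{-1}.
$$

Let $A$ be the diagonal matrix with entries $1/S_{ii}$. Jensen's inequality now yields

$$
Nd\;\mathbb E\,\hat\pi^T\Sigma\hat\pi\ge1/\mathbb E\,\tau(A). \tag{20}
$$

Because $\tau(ASA)=\tau(A)$, we have $\tau(P)-\tau(A)=\tau\big((P-A)S(P-A)\big)$. Because $A$ commutes with $M$, we also have $K=[M,P-A]$, and hence

$$
\|K\|_2^2\le\|P^{1/2}[M,K]\|_2\;\|S^{1/2}(P-A)\|_2 .
$$

By Eq. (19), $\mathbb E\,\tau(A)\le\mathbb E\,\tau(P)-\gamma_2$ for some $\gamma_2>0$ independent of the cleaning. The right side of Eq. (20) is thus at least $1/(p_1-\gamma_2+o(1))$.

For our filter the corresponding quantity is $\mathbb E(v^TPv)^{-1}$. It tends to $1/p_1$, since $v^TPv\to p_1$ in probability and $(v^TPv)^{-1}\le v^TSv$ is bounded in $L^2$. This completes the proof of Eq. (14).

Several comments on the scope of this result are in order.

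- Tuning the decay factor does not close the gap. By passing to subsequences, $\gamma$ can be chosen uniformly over exponential weights whose decay time, divided by $N$, lies in a compact subset of $(0,\infty)$.
- The vector $\mathbf 1$ can be replaced by any nonzero vector. For general $B$, Eq. (14) therefore applies to competitors that know $B$ and whiten the returns with it, with the squared error measured in the whitened coordinates.
- Estimators that alter the eigenvectors of $M$, for example by rescaling individual volatilities, are covered by Section 2 but not by the strict inequality.
- The proof does not determine the size of $\gamma$.

Real returns need not follow Eq. (2). One can insure against this with exponential aggregation, a standard tool [18] whose short proof we recall. Let $\pi_{t,1},\dots,\pi_{t,J}$ be portfolios built from the past of an arbitrary return process. Put $l_{t,j}=(\pi_{t,j}^Tx_t)^2$, and assume that $\mathbb E\max_jl_{t,j}^2\le L^2$ for $1\le t\le T$. Hold the mixture $\bar\pi_t$ whose proportions are proportional to $\exp(-\varepsilon\sum_{s<t}l_{s,j})$, and let $H_t$ be the sum of these exponentials.

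The bound $e^{-y}\le1-y+y^2/2$ for $y\ge0$ and the convexity of the square give

$$
\log(H_{t+1}/H_t)\le-\varepsilon(\bar\pi_t^Tx_t)^2+\tfrac12\varepsilon^2\max_jl_{t,j}^2 .
$$

We sum over $t$, use $H_1=J$ and $H_{T+1}\ge\exp(-\varepsilon\min_j\sum_tl_{t,j})$, and choose $\varepsilon=L^{-1}\sqrt{2\log J/T}$. The result is

$$
\frac1T\sum_{t=1}^T\mathbb E(\bar\pi_t^Tx_t)^2\le\min_j\frac1T\sum_{t=1}^T\mathbb E\,l_{t,j}+L\sqrt{\frac{2\log J}T}. \tag{21}
$$

Let the list contain our filter together with finitely many existing estimators. On any process satisfying the moment condition, the mixture is as good in the long run as the best member of the list. On the process (2) with the filter's parameters and large $N$, it is strictly better than each cleaned moving average in the list.

## 5. Conclusion

Adding one term to the recursion for the inverse of an exponentially weighted covariance matrix turns it into the exact optimal filter of a stationary, mean-reverting stochastic volatility model. The excess portfolio variance of this filter is given by Eq. (6) for every $N$, and its limiting spectrum by Eq. (12).

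In this model, averaging first and cleaning afterwards loses a non-vanishing fraction of performance, even with oracle eigenvalues. The loss lies in the eigenvectors, so better shrinkage formulas cannot recover it. The size of the gain, in the model and on market data, remains to be determined.
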